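# Comparison of local spherical characters for unitary groups in arbitrary corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beuzart-Plessis proved Wei Zhang's conjectural identity between the local spherical characters of $U(n)\times U(n-1)$ and those of its base change. We prove the corresponding identity, with an explicit constant, for every Bessel and Fourier–Jacobi model of a $p$-adic group $U(n)\times U(m)$, $0\le m<n$.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Spherical characters, orbital integrals and the main theorem. 4. Proof of the main theorem. Appendix: an estimate.

## 1 Introduction

Let $E/F$ be a quadratic extension of $p$-adic fields and $W$ a hermitian space of dimension $m\ge0$. Fix an integer $d\ge1$, the *corank*, and put
$$V=W\oplus^\perp(Ee_1\oplus\dots\oplus Ee_d),\qquad (e_i,e_j)=\delta_{i+j,d+1},\qquad n=m+d.$$
Gan, Gross and Prasad [GGP] attach to this pair a subgroup $H=U(W)\ltimes N$ of $U(V)$ and a representation $\omega$ of $H$. It is a character if $d$ is odd (Bessel models) and a Weil representation if $d$ is even (Fourier–Jacobi models). The case $m=0$ is that of Whittaker models.

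For tempered representations $\pi$ of $U(V)$ and $\sigma$ of $U(W)$, integration of matrix coefficients over $H$ gives a distribution $J_{\pi,\sigma}$ on $U(V)$. These *local spherical characters* are the local factors in the Ichino–Ikeda formula. For tempered representations $\Pi$ of $GL_n(E)$ and $\Sigma$ of $GL_m(E)$, Rankin–Selberg integrals and Flicker–Rallis periods give a distribution $I_{\Pi,\Sigma}$ on $S_n=\{x\in GL_n(E):x\bar x=1\}$. Test functions on $U(V)$ and on $S_n$ are compared through the orbital integrals of Jacquet–Rallis [JR] for $d=1$, of Flicker [Fl] for $m=0$, and of Liu [Liu] in general.

For $d=1$, Zhang [Zh2] conjectured that $I$ and $J$ agree on matching functions up to an explicit constant, and proved special cases. Beuzart-Plessis proved the conjecture over $p$-adic fields [Beu2], and later over all local fields of characteristic zero [Beu3]. Boisseau, Lu and Xue [BLX] proved the analogue for $U(n)\times U(n)$. The global period formulas in higher corank were deduced from corank at most one by means of Eisenstein series ([BC], [BLX]). That method does not compare the local characters for $d\ge2$, and we have not found such a comparison in the literature. Our main result is the following (see Theorem 3.4.1).

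**Theorem 1.0.1.** *Let $d\ge1$ be arbitrary. Let $\pi,\sigma$ be irreducible and tempered, with $\mathrm{Hom}_H(\pi,\sigma\otimes\omega)\ne0$, and let $\Pi,\Sigma$ be their base changes, twisted as in §2.4. For all matching functions $f\in\mathcal S(U(V))$ and $f'\in\mathcal S(S_n)$,*
$$I_{\Pi,\Sigma}(f')=\kappa_W\,J_{\pi,\sigma}(f),$$
*where $\kappa_W$ is an explicit constant of modulus one, independent of $\pi$ and $\sigma$.*

**Theorem 1.0.2.** *Conversely, if $f$ and $f'$ satisfy all these identities, then they match.*

There is no condition on $p$ or on ramification. We do not treat archimedean fields. Like [Beu2], we use the local Langlands correspondence of [Mok] and [KMSW].

The case $d=1$ is an input to the proof. We connect it with corank $d$ by an explicit operator $T$, defined on test functions on $U(V)\times V$ and on the linear analogue of this space. We show that $T$ is surjective and preserves matching. This has two consequences. First, matching in corank $d$ commutes with the Bernstein centers of both groups. For the small group and even $d$, this requires a computation with the character of the Weil representation. Second, one particular pair of distributions, whose spectral expansions involve all the $J_{\pi,\sigma}$ and $I_{\Pi,\Sigma}$, can be compared on a subvariety of the Jacquet–Rallis Lie algebra.

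Several ideas are borrowed. Separating one identity of distributions by the Bernstein center is the method of [Beu2]. Comparing unipotent distributions by Fourier transform, and expanding the linear one by the Plancherel formula of $S_n$, is done for $d=1$ in [Beu3]. The exchange of roots in §4.4 goes back to [JPSS]. Integrating first over the kernel of the additive character, as in §3.1, follows [SV] and [Beu1].

Section 2 fixes conventions and states the results that we quote. Section 3 defines the two sides and states the theorem precisely. Section 4 contains the proof. The appendix proves a convergence estimate.

## 2 Preliminaries

### 2.1 General notations and conventions

Let $\eta$ be the quadratic character of $F^\times$ attached to $E$, and $\mu$ an extension of $\eta$ to $E^\times$. We write $\mu(g)$ for $\mu(\det g)$. Fix $\tau\in E^\times$ with $\bar\tau=-\tau$ and a nontrivial character $\psi$ of the line $\tau F$. Put
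$$\psi_F(a)=\psi(\tau a),\qquad\psi_E(a)=\psi(a-\bar a).$$
Let $\varepsilon$ be the Weil index of $a\mapsto\psi_F(a\bar a)$ on $E$, so that $\varepsilon^2=\eta(-1)$. The Weil index of $v\mapsto\psi_F((v,v))$ on a hermitian space $V$ is
$$\varepsilon(V)=\varepsilon^{\dim V}\eta(\det V),$$
where $\det V$ is the determinant of a Gram matrix.

We write $\mathcal S$ for locally constant compactly supported functions, $E^n$ for columns, $E_n$ for rows, and $N_n$ for the upper unitriangular group. We identify $V$ with $E^n$ by a basis of $W$ followed by $e_1,\dots,e_d$. The last $d$ coordinate forms are $e_1^*,\dots,e_d^*$. Put
$$r=\lfloor d/2\rfloor,\qquad k=\lfloor(d-1)/2\rfloor,\qquad V_j=W\oplus Ee_{j+1}\oplus\dots\oplus Ee_{d-j}.$$
We treat two cases in parallel.

| | $G$ | $X$ | $\mathcal V\subset E^n\times E_n$ | $\mathfrak a$ |
|---|---|---|---|---|
| unitary | $U(V)$ | $U(V)$ | $\{(v,(\cdot,v))\}$ | hermitian endomorphisms |
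| linear | $GL_n(F)$ | $S_n$ | $F^n\times F_n$ | $M_n(F)$ |

A subscript $j$ or $W$ refers to the same object for $V_j$ or $W$. Points and functions on the linear side carry a prime when both sides occur. On $G$, the symbol $\eta$ means $\eta\circ\det$ in the linear case and $1$ in the unitary case.

For an algebraic subgroup $A$ of $GL_n$, we also write $A$ for $A(E)\cap G$, and we put
$$\tilde A=A\times A,\quad A^+=A\times1\quad\text{(unitary)};\qquad\tilde A=A^+=\{(a,\bar a):a\in A(E)\}\quad\text{(linear)}.$$
The group $\tilde A$ contains $A$ diagonally. It acts on $X$ by $(a_1,a_2)\cdot x=a_1xa_2^{-1}$, and on functions by $(af)(x)=f(a^{-1}\cdot x)$.

### 2.2 Measures

Our groups and spaces are $F$-forms of varieties over $\mathbb Z$ with a standard volume form, defined up to sign. We give them the measures attached to these forms, using the extension of $|\cdot|_F$ to $E$. The Haar measure on $F$ is chosen so that the resulting measures on $F$ and $\tau F$ are dual for $\psi$.

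It follows that if the standard pairing between two $F$-forms of $E^j$ has values in $\tau F$, their measures are dual for $\psi$. Thus Fourier inversion with respect to $\psi$ or $\psi_E$ introduces no constant.

### 2.3 Base change and Plancherel formulas

For $j\equiv n-1\pmod2$, the representations $BC(\pi)\otimes\mu^j$, with $\pi$ irreducible and tempered on the quasi-split $U(n)$, form a set $\mathcal T_n$ independent of $j$. Its components are finite quotients of compact tori. Realize $\Pi\in\mathcal T_n$ in its Whittaker model for $\psi_E(\sum u_{i,i+1})$, with
$$\langle\mathsf W,\mathsf W'\rangle=\int_{N_{n-1}(E)\backslash GL_{n-1}(E)}\mathsf W\,\overline{\mathsf W'},\qquad\beta(\mathsf W)=\int_{N_{n-1}(F)\backslash GL_{n-1}(F)}\mathsf W.$$
Write $\varphi\in\mathcal S(S_n)$ as $\varphi(g\bar g^{-1})=\int_{GL_n(F)}\varphi_0(gh)dh$, and put
$$\mathsf W_{\varphi,\Pi}=\sum_{\mathsf W}\overline{\beta(\mathsf W)}\,\Pi(\varphi_0)\mathsf W.$$
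Here and below such sums run over orthonormal bases.

**Theorem 2.3.1** ([Beu3, Theorems 2 and 3]). *The function $\mathsf W_{\varphi,\Pi}$ does not depend on $\varphi_0$. There is a measure $d\Pi$ of full support on $\mathcal T_n$ such that:*

*(i) $\varphi(1)=\int\beta(\mathsf W_{\varphi,\Pi})\,d\Pi$;*

*(ii) for every $V$ of dimension $n$, integration against the Plancherel measure $d\pi$ of $U(V)$ is $\int d\Pi\sum_{\pi:\,BC(\pi)\otimes\mu^j=\Pi}$.*

The measure on $F$ in [Beu3] is a multiple of ours. Rescaling it multiplies the measures on $S_n$ and $U(V)$ by the same factor and does not change $|\beta|^2/\langle\,,\rangle$, so the statement is unaffected.

We also use the standard estimates for tempered Whittaker functions (see [Beu3, §§2 and 4]). The map $\Pi\mapsto\mathsf W_{\varphi,\Pi}$ is continuous and compactly supported. Uniformly in $\Pi$, for $a$ diagonal and $g$ in a compact set,
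$$|\mathsf W_{\varphi,\Pi}(ag)|\ll\delta_B(a)^{1/2}(1+\log\|a\|)^D,\qquad\mathsf W_{\varphi,\Pi}(ag)=0\ \text{ unless all }|a_i/a_{i+1}|\ll1.\tag{1}$$

**Lemma 2.3.2.** *Put $\mathsf W_\varphi(g)=\int_{N_n(E)\cap S_n}(g\varphi)(u)\,\psi(\sum u_{i,i+1})\,du$. Then $\mathsf W_\varphi=\int\mathsf W_{\varphi,\Pi}\,d\Pi$.*

*Proof:* This is the local unfolding of [Beu3]. We recall it in order to fix the constant. The right side $\mathsf W$ satisfies (1), and $\beta(g\mathsf W)=(g\varphi)(1)$. By (1), the integrals
$$\beta_j(\mathsf W)=\int_{N_{j-1}(F)\backslash GL_{j-1}(F)}\mathsf W(h)|\det h|_F^{j-n}dh$$
converge absolutely. Let $u\in N_n(E)$ differ from $1$ only in the $j$-th column. As a function of this column in $(E/F)^{j-1}$, the number $\beta_j(u\mathsf W)$ is the Fourier transform of an integrable function of the last row of $h$. That function equals $\beta_{j-1}(\mathsf W)$ near $(0,\dots,0,1)$.

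Apply Fourier inversion for $j=n,\dots,2$. Each integrand has compact support because $\varphi$ does. We obtain $\mathsf W_\varphi(1)=\beta_1(\mathsf W)=\mathsf W(1)$, and we conclude by translation. ∎

Let $\mathfrak Z_n$ be the Bernstein center of $GL_n(E)$. The cuspidal support of $BC(\pi)$ is the extended cuspidal support of $\pi$ ([Moe]; see also [BHN, Proposition 2.10] and [DHKM]). In particular, it is a regular function of the cuspidal support of $\pi$. For each $j$ we therefore have a homomorphism from $\mathfrak Z_n$ to the Bernstein center of $U(V)$, under which $z$ acts on a tempered $\pi$ by $z(BC(\pi)\otimes\mu^j)$. We call this the action *with twist* $j$.

### 2.4 The local Gan–Gross–Prasad conjecture

Give $e_i$ the weight $d+1-2i$ and $W$ the weight $0$. Let $\mathfrak g_{\ge i}$ be the space of matrices raising weights by at least $i$. Put
$$N=1+\mathfrak g_{\ge1},\qquad N^\flat=1+\mathfrak g_{\ge2},\qquad H=GL_m\ltimes N,\qquad\lambda(u)=\sum_{i<d}e_i^*ue_{i+1}.$$
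Then $\lambda$ is an $H$-invariant additive character of $N^\flat$, and $\xi(u)=\psi(\lambda(u_1u_2^{-1}))$ is a character of $N^{\flat+}$. We define a representation $\omega$ of $H^+$ on which $N^{\flat+}$ acts by $\xi$.

- For $d$ odd we have $N=N^\flat$. We extend $\xi$ trivially to $U(W)$ in the unitary case, and by $\mu$ to $GL_m(E)$ in the linear case.
- For $d$ even, in the linear case, $\omega=\mathcal S(E_m)$. An element $g\in GL_m(E)$ acts by $\phi(x)\mapsto\mu(g)|\det g|_E^{1/2}\phi(xg)$. The block $\mathrm{Hom}(W,Ee_r)$ acts by translations, and $p\in\mathrm{Hom}(Ee_{r+1},W)$ acts by $\psi_E(xp)$.
- For $d$ even, in the unitary case, $\omega$ is the Weil representation whose character at $\gamma\in U(W)$, for $\det(1-\gamma)\ne0$, is
$$\text{(nonzero constant)}\cdot\mu(1-\gamma)\,|\det(1-\gamma)|_E^{-1/2}.\tag{1}$$

Formula (1) fixes the splitting. It follows from the formulas of [Ku]: in the doubling model of $\omega\boxtimes\bar\omega$ the trace is evaluation at $0$, and $(\gamma,1)$ lies in the open Siegel cell.

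By the Stone–von Neumann theorem, every smooth representation of $H^+$ on which $N^{\flat+}$ acts by $\xi$ is canonically $M\otimes\omega$, with $M$ a smooth representation of $G_W^+$.

We say that $(\pi,\sigma)$ has *parameter*
$$(\Pi,\Sigma)=\big(BC(\pi)\otimes\mu^{n-1},\ BC(\sigma)\otimes\mu^{m+2r-1}\big)\in\mathcal T_n\times\mathcal T_m.$$

**Theorem 2.4.1** ([AGRS], [Sun], [GGP], [Beu0], [GI]). *For irreducible tempered $\pi,\sigma$, the space $\mathrm{Hom}_H(\pi,\sigma\otimes\omega)$ has dimension at most one. For a given parameter, it is nonzero for at most one triple $(W,\pi,\sigma)$, where $W$ ranges over the isometry classes of dimension $m$.*

### 2.5 The Jacquet–Rallis transfer

Let $Y$ be $X$ or $\mathfrak a$. The group $G$ acts on $Y\times\mathcal V$ by $g(x,v,v^*)=(gxg^{-1},gv,v^*g^{-1})$. A point $P=(x,v,v^*)$ is *regular* if $v$ and $v^*$ are cyclic for $x$. A unitary and a linear regular point *correspond* if they are conjugate under $GL_n(E)$. This identifies the regular linear orbits with the disjoint union, over $V$, of the regular unitary orbits.

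Let $\Delta(P)$ be the determinant with rows $v^*x^{n-1},\dots,v^*x,v^*$, from top to bottom. Put $O(P,\Phi)=\int_G\Phi(gP)\eta(g)dg$. We write $\Phi\leftrightarrow\Phi'$ if
$$O(P,\Phi)=\mu(\Delta(P'))\,O(P',\Phi')$$
for all corresponding regular points. By local constancy, it is enough to check this on a dense set.

Let $\mathcal F$ and $\mathcal F_{\mathfrak a}$ be the unitary partial Fourier transforms with kernels $\psi_F(b^*v+v^*b)$ on $\mathcal V$ and $\psi_F(\operatorname{tr}AB)$ on $\mathfrak a$.

**Theorem 2.5.1** ([Zh1, Theorems 2.6 and 4.17]). *For each $V$, every $\Phi'$ matches some $\Phi$, and conversely. If $\Phi\leftrightarrow\Phi'$, then $\varepsilon(V)\mathcal F\Phi\leftrightarrow\mathcal F\Phi'$. If moreover $Y=\mathfrak a$, then*
$$\varepsilon^{n(n-1)/2}\eta(\det V)^{n-1}\mathcal F_{\mathfrak a}\Phi\leftrightarrow\mathcal F_{\mathfrak a}\Phi'.$$

The case $Y=X$ follows from the case $Y=\mathfrak a$ by Cayley transforms, locally in the characteristic polynomial; see [Xue].

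The constants were corrected in [Ch]. In our conventions they can be checked with the Weil representation, as in [Beu4]. Let $\nu$ be one of the two constants. Let $M$ be multiplication by $\psi_F(Q)$, where $Q=v^*v$ or $\frac12\operatorname{tr}A^2$. This operator preserves matching, and the cube of its product with the Fourier transform is the Weil index of $Q$. Hence $\nu^3=\rho^{-1}$, where $\rho$ is the ratio of the unitary to the linear Weil index. This ratio is the constant in the statement. The square of the Fourier transform is a change of sign, which gives $\nu^2=\rho^2=\pm1$. Thus $\nu=\rho$.

## 3 Spherical characters, orbital integrals and the main theorem

Put
$$R=\{(h_1,h_2)\in\tilde H:h_1h_2^{-1}\in N^\flat(E)\}=N^{\flat+}H.$$
Let $\chi$ be the character of $R$ equal to $\xi$ on $N^{\flat+}$ and to $\eta$ on $H$. Let $\mathcal C$ be the quotient of $\mathcal S(X)$ by the span of the functions $hf-\chi(h)f$. We write $[f]$ for the class of $f$. All the distributions of this section factor through $\mathcal C$.

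The trace formulas of [JR] and [Liu] also involve a test function on the small group and, for even $d$, vectors in Weil representations. Together these data form the representation of $\tilde H$ compactly induced from $\chi^{-1}$, so Frobenius reciprocity absorbs them into $f$. For $d=1$ this is the usual passage from $f$ to $\tilde f$.

### 3.1 Local spherical characters on the unitary side

Define an additive character $\lambda_0$ of $H$, trivial on $U(W)$, as follows. If $N=N^\flat$, it is $\lambda$ on $N$. Otherwise it is $\sum_{i\ne r}e_i^*ue_{i+1}$. Put $H_c=\{h:|\lambda_0(h)|\le c\}$.

There is a diagonal cocharacter $\alpha:F^\times\to U(V)$ such that conjugation by $\alpha(t)$ multiplies $\lambda_0$ by $t^2$, preserves $\lambda-\lambda_0$ on $N^\flat$, and is trivial on $N^\flat\backslash H$. It changes $\omega$ into $\omega\otimes\psi((t^2-1)\lambda_0)$.

Write the elements of $N^\flat\backslash H=(N^\flat\cap H_c)\backslash H_c$ as $bg$, with $b\in N/N^\flat$ and $g\in U(W)$. Let $\Xi$ and $\Xi^W$ be the Harish-Chandra functions of $U(V)$ and $U(W)$. For $h\in H_c$ put $\Xi_c(h)=\int_{N^\flat\cap H_c}\Xi(uh)du$. The following is proved in the appendix.

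**Lemma 3.1.1.** *There is $\theta>0$ such that $\big(\int\Xi_c(bg)^2db\big)^{1/2}\ll\Xi^W(g)\|g\|^{-\theta}$.*

For $a,a'\in\pi$ and $v,v'\in\sigma\otimes\omega$, put
$$\mathcal P(a,a';v,v')=\int_{H_c}\langle ha,a'\rangle\overline{\langle hv,v'\rangle}\,dh.$$
The $L^2$-norm in $b$ of a coefficient of $\omega$ does not depend on $g$. So the integral converges absolutely, by the lemma and the Cauchy–Schwarz inequality.

The integral is independent of $c$ once $c$ is large in terms of the level of $a,a'$. Indeed, conjugation by $\alpha(t)$, for $t$ near $1$, multiplies the integrand by $\psi((1-t^2)\lambda_0(h))$. The average of this factor over $t$ vanishes when $\lambda_0(h)$ is large.

It follows that $\mathcal P$ is $H$-invariant in $(a,v)$ and in $(a',v')$. The local spherical character is
$$J_{\pi,\sigma}(f)=\sum_{a,v}\mathcal P(\pi(f)a,a;v,v).$$
The sum is finite, and $J_{\pi,\sigma}=0$ if $\mathrm{Hom}_H(\pi,\sigma\otimes\omega)=0$. For fixed $f$, it is compactly supported in $(\pi,\sigma)$. By dominated convergence it is continuous in families of induced representations. Hence its sum over all $(\pi,\sigma)$ with parameter $(\Pi,\Sigma)$ is continuous in $(\Pi,\Sigma)$.

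By §2.2, the Heisenberg representation has formal degree one. So the Plancherel formula for $L^2(N^\flat\backslash H,\xi)$ involves the representations $\sigma\otimes\omega$ with the measure $d\sigma$.

### 3.2 Local spherical characters on the linear side

Let $\mathcal X$ be the group of matrices $\left(\begin{smallmatrix}1_m&0\\x&1_d\end{smallmatrix}\right)$ of the following shape. The row $x_i$ lies in $E_m$ if $e_i$ has weight at least $2$, lies in $F_m$ if $e_i$ has weight $1$, and is zero otherwise. For a Whittaker function $\mathsf W$ on $GL_n(E)$, put
$$A_{\mathsf W}(h)=\mu(h)^{-1}|\det h|_E^{(1-d)/2}\int_{\mathcal X}\mathsf W(hx)\,dx,\qquad h\in GL_m(E).$$
The support in $x$ lies in a compact set that depends only on the level of $\mathsf W$ [JPSS, Lemma 2.6]. If $\mathsf W$ satisfies §2.3(1), then $A_{\mathsf W}$ is a smooth Whittaker function on $GL_m(E)$ satisfying §2.3(1) with an extra factor $|\det a|_E^{1/2}$ and the extra condition $|a_m|\ll1$. We define
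$$I_{\Pi,\Sigma}(f')=\sum_{\mathsf W'\in\Sigma}\beta(\mathsf W')\int_{N_m(E)\backslash GL_m(E)}A_{\mathsf W_{f',\Pi}}(h)\,\overline{\mathsf W'(h)}\,dh.$$
The integrals are absolutely convergent Rankin–Selberg integrals at $s=1/2$. The result is continuous and compactly supported in $(\Pi,\Sigma)$.

For $d$ odd, $\mathsf W\mapsto A_{\mathsf W}$ is an $H(E)$-map into the space of Whittaker functions tensored with $\omega$. For $d$ even the same is true if we keep $x_r\in E_m$ as a variable, and $A_{\mathsf W}$ is then obtained by integrating $x_r$ over $F_m$. Thus $I_{\Pi,\Sigma}$ factors through $H(E)$-maps $\mathcal S(S_n)\to\Pi\to\Sigma\otimes\omega$.

### 3.3 Orbital integrals, correspondence of orbits and transfer

Put $\mathbf v_j=(e_{j+1},e_{d-j}^*)\in\mathcal V_j$. Suppose first that $d\ge2$. The stabilizer of $\mathbf v_0$ in $G$ is $G_1\ltimes U$, where $U$ consists of the matrices
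$$u(p,q,s)=\begin{pmatrix}1&q&s\\&1&p\\&&1\end{pmatrix}\quad\text{on }Ee_1\oplus V_1\oplus Ee_d.$$
In both cases, $U(E)\cap X$ consists of the elements
$$u[\mathbf b,s]=u(\tau b,\tau b^*,s+\tfrac12\tau^2b^*b),\qquad\mathbf b=(b,b^*)\in\mathcal V_1,\ s\in\tau F.$$
For $t\in E^\times$, let $w_t\in X$ be the identity on $V_1$, with $w_te_1=te_d$ and $w_te_d=\bar t^{-1}e_1$. By the Bruhat decomposition, the closed set $X(t)=\{x:e_d^*xe_1=t\}$ is $\tilde U\cdot w_tX_1\simeq\tilde U\times X_1$. Its $U$-conjugacy classes are therefore represented, once each, by
$$x_t(\gamma,\mathbf b,s)=u^{1/2}w_t\gamma\,u^{1/2},\qquad u=u[\mathbf b,s],\ \gamma\in X_1.$$

This element is $U(E)$-conjugate to $x=uw_t\gamma$. We have $e_d^*x=te_1^*$, and for $i\ge2$ we have $e_d^*x^i\equiv t\tau b^*\gamma^{i-1}$ modulo the rows $e_d^*x^{i'}$, $i'<i$. Hence
$$\Delta(x_t(\gamma,\mathbf b,s),\mathbf v_0)=c_t\det\gamma\cdot\Delta(\gamma,\mathbf b),\qquad c_t=(-1)^d\tau^{n-2}t^{n-1}.\tag{1}$$
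Together with the same computation for columns, this shows that $(x_t(\gamma,\mathbf b,s),\mathbf v_0)$ is regular exactly when $(\gamma,\mathbf b)$ is. Two such points correspond exactly when they have the same $t,s$ and corresponding $(\gamma,\mathbf b)$.

We now define regular elements of $X$, their correspondence, and a transfer factor $\Omega$, by induction on $d$.

- For $d\le2$, the element $x$ is regular if $(x,\mathbf v_0)$ is regular and, when $d=2$, also $e_2^*xe_1\ne0$. Elements $x,x'$ correspond if $(x,\mathbf v_0)$ and $(x',\mathbf v_0)$ do. We put $\Omega(x')=\mu(\Delta(x',\mathbf v_0))$.
- For $d\ge3$, the regular orbits are the $R$-orbits of the $w_t\gamma$ with $\gamma\in X_1$ regular in corank $d-2$. The representatives $w_t\gamma$ and $w_t\gamma'$ correspond if $\gamma$ and $\gamma'$ do. We put $\Omega(w_t\gamma')=\mu(c_t\det\gamma')\,\Omega(\gamma')$.

The regular set is open and of full measure, and $R$ acts properly on it. For regular $x$ put
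$$O(x,f)=\int_Rf(h\cdot x)\chi(h)\,dh.$$
We say that $f$ and $f'$ *match*, and write $f\leftrightarrow f'$, if $O(x,f)=\Omega(x')O(x',f')$ for all corresponding $x,x'$.

For $d\ge2$ define $\Psi_{t,f}\in\mathcal S(X_1\times\mathcal V_1)$ by
$$\Psi_{t,f}(\gamma,\mathbf b)=\int_{\tau F}\int_Uf\big(y\,x_t(\gamma,\mathbf b,s)\,y^{-1}\big)\,\psi_d(s)\,dy\,ds,$$
where $\psi_2=\psi$ and $\psi_d=1$ for $d\ge3$. For $d=2$ we have $O(x_t(\gamma,\mathbf b,s),f)=\psi(-s)O((\gamma,\mathbf b),\Psi_{t,f})$. Therefore
$$f\leftrightarrow f'\iff\Psi_{t,f}\leftrightarrow\mu(c_t\det)\,\Psi_{t,f'}\ \text{ for all }t\qquad(d=2).\tag{2}$$
For $d\ge3$ put $f_t(\gamma)=\int_{\tilde U}f(u\cdot w_t\gamma)\chi(u)du$. Then $O(w_t\gamma,f)=O(\gamma,f_t)$, so
$$f\leftrightarrow f'\iff f_t\leftrightarrow\mu(c_t\det)\,f'_t\ \text{ for all }t\qquad(d\ge3).\tag{3}$$
Finally, for $d\ge3$ and $y\in G_1$ with $y\mathbf v_1=(v,v^*)$, we have
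$$\lambda(y^{-1}u[\mathbf b,s]y)=\tau(b^*v+v^*b).\tag{4}$$

### 3.4 Transfer of spherical characters

Put
$$c_W=\prod_{j=1}^k\varepsilon(V_j),\qquad\kappa_W=c_W^{-1}\left(\frac{\varepsilon}{\mu(\tau)}\right)^{n(n-1)/2}\eta(\det V)^{n-1}.$$

**Theorem 3.4.1.** *Let $f'\in\mathcal S(S_n)$. For each isometry class $W$ of dimension $m$, let $f_W\in\mathcal S(U(V))$ match $f'$. Then, for every $(\Pi,\Sigma)\in\mathcal T_n\times\mathcal T_m$,*
$$I_{\Pi,\Sigma}(f')=\sum_W\kappa_W\sum_{(\pi,\sigma)}J_{\pi,\sigma}(f_W),$$
*where the inner sum runs over the pairs with parameter $(\Pi,\Sigma)$.*

Such functions $f_W$ exist by §4.1. By Theorem 2.4.1, at most one triple contributes to the sum. So Theorem 3.4.1 implies Theorem 1.0.1.

## 4 Proof of the main theorem

### 4.1 From the Jacquet–Rallis space to corank $d$

For $\Phi\in\mathcal S(X\times\mathcal V)$ and $y\in G$, put $\Phi_y(x)=\Phi(y(x,\mathbf v_0))$. Since $H$ fixes $\mathbf v_0$, the class $[\Phi_y]\eta(y)$ depends only on $yH$. Define
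$$T\Phi=\int_{G/H}[\Phi_y]\,\eta(y)\,dy\ \in\ \mathcal C.$$

**Lemma 4.1.1.** *The integrand has compact support.*

*Proof:* Let $L$ be the Levi subgroup that preserves the weight spaces. By the Iwasawa decomposition we may assume $y\in L$. Put $a_i=\|ye_i\|$ and $b_i=\|e_i^*y^{-1}\|$, for the sup norms. Then $a_ib_i\ge1$.

Suppose $[\Phi_y]\ne0$. The support of $\Phi$ gives $a_1\ll1$ and $b_d\ll1$. If $K\subset G^+$ is a compact open subgroup fixing $\Phi$ in the first variable, then $\xi$ must be trivial on $N^{\flat+}\cap y^{-1}Ky$.

Let $Y$ be any small map from the weight space of $e_{i+1}$ to that of $e_i$. Evaluate $\xi$ on $y^{-1}\exp(Y)y$ in the linear case, and on $y^{-1}\exp(Y-Y^*)y$ in the unitary case. We get $\psi_E(e_i^*y^{-1}Yye_{i+1})=1$, hence $b_ia_{i+1}\ll1$.

It follows that $a_{i+1}\ll a_i$ and $b_i\ll b_{i+1}$, so all these numbers are bounded. The $L$-orbit of the family $(e_i,e_i^*)_i$ is closed, with stabilizer $G_W$. So $y$ is bounded modulo $G_W$. ∎

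**Lemma 4.1.2.** *The map $T$ is surjective.*

*Proof:* For $1\le j\le k$, let $U_j$ be the group $U$ of the space $V_{j-1}$, and put $Q_j=U_1\cdots U_jG_j$. Put $Q_{k+1}=H$. Then $Q_j/Q_{j+1}$ is the locally closed orbit $G_j\mathbf v_j$. By Lemma 4.1.1 we may define
$$T_jf=\int_{Q_j/H}[f\circ\mathrm{Ad}\,y]\,\eta(y)\,dy,\qquad1\le j\le k+1.$$
Let $j\le k$ and $a\in\mathcal S(U_j^+)$. By §3.3(4), replacing $f$ by $a*f$ multiplies the integrand by $\hat a(y\mathbf v_j)$. Here $y$ acts through $G_j$, and $\hat a$ is a Fourier transform of $a$, which can be any element of $\mathcal S(\mathcal V_j)$.

Choose $\hat a$ so that its restriction to the orbit is the indicator function of $K\mathbf v_j$, with $K\subset G_j$ small enough to fix $f$ and $\eta$. Then $T_j(a*f)$ is a positive multiple of $T_{j+1}f$. In the same way, $T(f\otimes\phi)$ is a positive multiple of $T_1f$ for a suitable $\phi\in\mathcal S(\mathcal V)$. Since $T_{k+1}f=[f]$, the lemma follows. ∎

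**Proposition 4.1.3.** *If $\Phi\leftrightarrow\Phi'$, then $c_WT\Phi\leftrightarrow T\Phi'$.*

*Proof:* For $d=1$ we have $O(x,T\Phi)=O((x,\mathbf v_0),\Phi)$, and there is nothing more to prove.

Let $d\ge2$ and fix $t$. On the support of $\Phi$, the equation $v^*xv=t$ bounds $v$ and $v^*$ away from zero. So $\Phi_y|_{X(t)}$ vanishes for $y$ outside a compact subset of $G/Q_1$. Choose $a\in\mathcal S(G)$ with $\int_{Q_1}a(yq)dq=1$ on this subset, and put $f=\int_Ga(y)\Phi_y\eta(y)dy$. For $x\in X(t)$, whenever the orbital integrals are defined,
$$O((x,\mathbf v_0),\Phi)=\int_{Q_1}f(qxq^{-1})\eta(q)\,dq,\qquad O(x,T\Phi)=O(x,T_1f).$$
Construct $f'$ from $\Phi'$ in the same way. Apply $\Phi\leftrightarrow\Phi'$ at the points $(x_t(\gamma,\mathbf b,s),\mathbf v_0)$ and integrate over $s$ against $\psi_d$. By §3.3(1) we obtain
$$\Psi_{t,f}\leftrightarrow\mu(c_t\det)\,\Psi_{t,f'}.$$
If $d=2$, then $T_1f=[f]$, and we conclude by §3.3(2).

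Let $d\ge3$. By §3.3(4), for $y\in G_1$ we have
$$(f\circ\mathrm{Ad}\,y)_t(\gamma)=C\,\mathcal F\Psi_{t,f}(y(\gamma,\mathbf v_1)),$$
with the same $C>0$ on the two sides. Therefore $(T_1f)_t=C\,T^{V_1}(\mathcal F\Psi_{t,f})$, where $T^{V_1}$ is the operator $T$ in corank $d-2$. Theorem 2.5.1 gives
$$\varepsilon(V_1)\,\mathcal F\Psi_{t,f}\leftrightarrow\mu(c_t\det)\,\mathcal F\Psi_{t,f'}.$$
Since $T^{V_1}$ commutes with multiplication by $\mu(\det)$, we conclude by induction and §3.3(3). ∎

With Lemma 4.1.2 and Theorem 2.5.1, this shows that every $f'$ matches some $f$, and conversely.

### 4.2 A local trace formula

We work in the unitary case. Put $R_c=R\cap(H_c\times H_c)$, and let $O_c(x,f)$ be the orbital integral restricted to $R_c$.

**Proposition 4.2.1.** *For $f_1,f_2\in\mathcal S(U(V))$ and all large $c$,*
$$\iint J_{\pi,\sigma}(f_1)\overline{J_{\pi,\sigma}(f_2)}\,d\pi\,d\sigma=\int_{U(V)}O_c(x,f_1)\overline{f_2(x)}\,dx.\tag{1}$$
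*Consequently, all regular orbital integrals of $f$ vanish if and only if $J_{\pi,\sigma}(f)=0$ for all tempered $\pi,\sigma$.*

*Proof:* We compute $\int_{R_c}\langle hf_1,f_2\rangle\chi(h)^{-1}dh$ in two ways. We have $\langle h|f_1|,|f_2|\rangle\ll\Xi(h_1)\Xi(h_2)$, and by Lemma 3.1.1
$$\int_{R_c}\Xi(h_1)\Xi(h_2)\,dh=\iint\Xi_c(bg)^2\,db\,dg<\infty.$$
So Fubini's theorem gives the right side of (1).

The same bound allows us to insert the Plancherel formula
$$\langle hf_1,f_2\rangle=\int\operatorname{tr}\big(\pi(h_1)\pi(f_1)\pi(h_2)^{-1}\pi(f_2)^*\big)\,d\pi.$$
Write $\pi(f_1)=\sum_i\langle\cdot,b_i\rangle a_i$ and $\pi(f_2)=\sum_j\langle\cdot,b_j'\rangle a_j'$. The trace is $\sum_{i,j}\langle h_1a_i,a_j'\rangle\overline{\langle h_2b_i,b_j'\rangle}$. Integrate it over $(N^\flat\cap H_c)^2$ and apply Parseval's formula in $L^2(N^\flat\backslash H,\xi)$. This gives
$$\int\sum_{i,j,v,v'}\mathcal P(a_i,a_j';v,v')\,\overline{\mathcal P(b_i,b_j';v,v')}\,d\sigma.$$
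By multiplicity one, $\mathcal P(a,a';v,v')=C\langle\ell a,v\rangle\overline{\langle\ell a',v'\rangle}$ for an $H$-map $\ell:\pi\to\sigma\otimes\omega$ and a constant $C$. Then $J_{\pi,\sigma}(f_1)=C\sum_i\langle\ell a_i,\ell b_i\rangle$, and the last integrand is $J_{\pi,\sigma}(f_1)\overline{J_{\pi,\sigma}(f_2)}$. This proves (1).

For $t_1,t_2$ close to $1$, depending only on $f$, and for every regular $x$,
$$O(\alpha(t_1)x\alpha(t_2)^{-1},f)=\int_Rf(h\cdot x)\chi(h)\,\psi\big((t_1^2-1)\lambda_0(h_1)-(t_2^2-1)\lambda_0(h_2)\big)\,dh.$$
Thus, for $c$ large independently of $x$, the number $O_c(x,f)$ is an average of regular orbital integrals of $f$.

If these all vanish, (1) with $f_1=f_2=f$ gives $J_{\pi,\sigma}(f)=0$ almost everywhere. The sums over packets are continuous and have at most one nonzero term, so $J_{\pi,\sigma}(f)=0$ everywhere. For the converse, take $f_2$ supported in the regular set. On its support we have $O_c(x,f)=O(x,f)$ for large $c$, and (1) applies. ∎

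### 4.3 Matching and the Bernstein center

The algebra $\mathfrak Z_n$ acts on $\mathcal S(X)$ through $G^+$. The algebra $\mathfrak Z_m$ acts on the first factor of $\mathcal S(X)_{N^{\flat+},\xi}=M\otimes\omega$. In the unitary case we use the twists $n-1$ and $m+2r-1$ respectively. Both actions descend to $\mathcal C$. By §§3.1 and 3.2, for $z\in\mathfrak Z_n\otimes\mathfrak Z_m$,
$$J_{\pi,\sigma}(zf)=z(\Pi,\Sigma)J_{\pi,\sigma}(f),\qquad I_{\Pi,\Sigma}(zf')=z(\Pi,\Sigma)I_{\Pi,\Sigma}(f').\tag{1}$$

We use the corank one theorem in the following form [Beu2, Theorem 4.0.1 and Corollary 4.5.1]. A function on $U(W)\times U(V)$ and a function $\varphi'$ on $GL_m(E)\times GL_n(E)$ match if and only if their spherical characters agree, up to fixed nonzero constants, at every distinguished tempered representation and its base change. Hence matching is preserved by the Bernstein center of $GL_m(E)\times GL_n(E)$.

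The function on $S_n$ attached to $\varphi'$ is
$$f'(g\bar g^{-1})=\int_{GL_m(E)}\int_{GL_n(F)}\varphi'(h,hgh')\,\mu(gh')^{1-n}\,dh'\,dh.$$
With this definition, the transfer factor of [Beu2] becomes our $\Omega$, up to a constant sign. The factor $\mu^{1-n}$ twists the representations of both groups by $\mu^{n-1}$, and for the small group one factor $\mu$ is carried by $\omega$. Therefore
$$\text{if }d=1\text{ and }f\leftrightarrow f',\text{ then }zf\leftrightarrow zf'\text{ for all }z\in\mathfrak Z_n\otimes\mathfrak Z_m.\tag{2}$$

**Proposition 4.3.1.** *(i) If $\Phi\leftrightarrow\Phi'$ on $X\times\mathcal V$ and $z\in\mathfrak Z_n$, then $z\Phi\leftrightarrow z\Phi'$, where $z$ acts on the first variable.*

*(ii) For every $d$, if $f\leftrightarrow f'$ and $z\in\mathfrak Z_m$, then $zf\leftrightarrow zf'$.*

*Proof:* (i) Matching can be tested on the quadrics $v^*v=a$, $a\in F^\times$, whose union is dense. After dividing the hermitian form and $v^*$ by $a$, matching on such a quadric means that the images of $\Phi,\Phi'$ under the corank one operator $T$ match, up to the factor $\eta(a)^n$. This operator commutes with $z$, so (2) applies.

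(ii) We may assume $m\ge1$. On a symmetric space $S_j$ we have
$$\mu(\det)\cdot(g\varphi)=\mu(g)^2\,g(\mu(\det)\varphi).$$
So a factor $\mu(\det)$ in a matching condition raises the twist by $2$. For $d\ge3$, the map $f\mapsto f_t$ is equivariant for the group $H^+$ of $V_1$ and transforms under $U^+$ by $\xi$. It therefore commutes with the Bernstein center of $G_W^+$. By §3.3(3), the case $d-2$ implies the case $d$. The case $d=1$ is (2).

There remains the case $d=2$. It follows from the next lemma and from (i) applied to the space $V_1=W$, the twist being $(m-1)+2$. ∎

**Lemma 4.3.2.** *Let $d=2$ and $t\in E^\times$. One can attach to $f\in\mathcal S(X)$ a function $f_t^\sharp\in\mathcal S(X_1\times\mathcal V_1)$, defined up to functions with zero orbital integrals, with the following properties.*

*(a) For $z\in\mathfrak Z_m$ we have $(zf)_t^\sharp=zf_t^\sharp$ in the unitary case, and $(zf)_t^\sharp=z^\dagger f_t^\sharp$ in the linear case. Here $z^\dagger$ is the composite of $z$ with conjugate duality; it has the same image as $z$ in the Bernstein center of $U(W)$.*

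*(b) There are constants $C_t\ne0$ such that $f\leftrightarrow f'$ if and only if $C_tf_t^\sharp\leftrightarrow\mu(\det)f_t'^\sharp$ for all $t$.*

*Proof:* Let $\tilde\omega$ be the representation of $\tilde H=\tilde G_1\ltimes\tilde U$ equal to $\omega\boxtimes\bar\omega$ in the unitary case and to $\omega$ in the linear case. It carries an $(H,\eta)$-equivariant linear form: the canonical pairing, respectively integration over $F_m$. So does its contragredient. Let $\Theta$ be the product of these two forms, viewed as a form on the space $\tilde\omega\otimes\tilde\omega^\vee$ of operators.

Put $u_{\mathbf b}=(u[\mathbf b,0]^{1/2},u[\mathbf b,0]^{-1/2})\in\tilde U$, and define
$$D_f(g,\mathbf b)=\Theta\Big(\int_{\tilde U}f(ug\cdot w_t)\,\tilde\omega(ugu_{\mathbf b})\,du\Big),\qquad g\in\tilde G_1.$$
This function is smooth and satisfies $D_f(gh,\mathbf b)=\eta(h)D_f(g,h\mathbf b)$ for $h\in G_1$. It has compact support modulo this action. Choose $D^0\in\mathcal S(\tilde G_1\times\mathcal V_1)$ with $D_f(g,\mathbf b)=\int_{G_1}D^0(gh,h^{-1}\mathbf b)\eta(h)dh$, and put
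$$f_t^\sharp(g_2^{-1}g_1,\mathbf b)=\int_{G_1}D^0(hg,\mathbf b)\,dh.$$
Its orbital integrals do not depend on $D^0$, because
$$O((g_2^{-1}g_1,\mathbf b),f_t^\sharp)=\int_{G_1}D_f(hgh^{-1},h\mathbf b)\,\eta(h)\,dh.\tag{3}$$

The map sending $f$ to $g\mapsto\int f(ug\cdot w_t)\tilde\omega(ug)du$ intertwines the action of $\tilde H$ with the tensor product of $\tilde\omega$ and left translation in $g$. Thus $z$ acts on $D_f$, and on $D^0$, through left translation in $g$. This gives (a) in the unitary case. In the linear case, left action by $z$ is right action by its contragredient. Moreover, right translation of $g_1$ by $\bar a$ induces the usual action of $a$ on functions of $\bar g_1^{-1}g_1$. This gives (a) again.

For (b), let $\gamma\in X_1$ satisfy $\det(1-\gamma)\ne0$. Take $g=(\gamma,1)$ in the unitary case, and $g_1=\tau(1-\gamma)$, $g_2=\bar g_1$ in the linear case. In both cases $g_1,g_2\in E[\gamma]$ and $g_1g_2^{-1}=\gamma$. The choice commutes with conjugation by $G_1$.

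The form $\Theta$ defines a distribution on the coset $\tilde Ug$, bi-invariant under $U$ and equivariant under the center of $\tilde U$. Through $h\mapsto h_1h_2^{-1}$, it becomes a distribution on $U(E)\gamma\cap X$ that is invariant under conjugation by $U$. Since $1-\gamma$ is invertible, each element $y=u(p,q,s)\gamma$ of this set is $U$-conjugate to $u(0,0,\zeta(y))\gamma$, where
$$\zeta(y)=s+q\gamma(1-\gamma)^{-1}p.$$
So the distribution is a function $\Theta_g\,\psi(\zeta(y))$.

In the unitary case, $\Theta_g$ is the character value §2.4(1). In the linear case, $\Theta_g$ is the pairing of the Lebesgue measure of $F_m$ with its image under $\omega(g)$. This is a constant times
$$\mu(g_1)\,|\det g_1|_E^{1/2}\,|\det(g_1-\bar g_1)|_E^{-1/2}.$$
In both cases, therefore, $\Theta_g$ is a nonzero constant times $\mu(1-\gamma)|\det(1-\gamma)|_E^{-1/2}$.

Matrix multiplication gives
$$\zeta\big(u[\mathbf a,s]\,g_1\,u[\mathbf b,0]\,g_2^{-1}\big)=s+\zeta_\gamma(\mathbf a)+\zeta_\gamma(\mathbf b)+\tau(a^*v+v^*a),$$
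where
$$\zeta_\gamma(\mathbf b)=\tfrac12\tau^2b^*(1+\gamma)(1-\gamma)^{-1}b,\qquad(v,v^*)=L_\gamma\mathbf b:=\big(\tau(1-\gamma)^{-1}g_1b,\ \tau b^*g_2^{-1}(1-\gamma)^{-1}\big).$$
Consequently, up to a positive constant,
$$D_f(g,\mathbf b)=\Theta_g\,\psi(\zeta_\gamma(\mathbf b))\ \mathcal F\big(\psi(\zeta_\gamma)\Psi_{t,f}\big)(\gamma,L_\gamma\mathbf b).\tag{4}$$
By (3), the function $f_t^\sharp$ has the same orbital integrals as (4), viewed as a function of $(\gamma,\mathbf b)$.

We may localize in the characteristic polynomial of $\gamma$, away from $\det(1-\gamma)=0$. Each operation in (4) then preserves matching in both directions, up to a constant:

- The multiplying factors are nowhere zero and invariant, and they agree at corresponding points up to a constant.
- For $\mathcal F$ this is Theorem 2.5.1.
- In both cases $v^*\gamma^iv=\tau^2b^*\gamma^{i+1}(1-\gamma)^{-2}b$, so $L_\gamma$ respects the correspondence of orbits. In the linear case it multiplies $\Delta$ by $\det(\gamma(1-\gamma)^{-2})$, which is $(-1)^m$ times a norm.

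Since the condition $\det(1-\gamma)\ne0$ defines a dense set, (b) follows from §3.3(2). ∎

### 4.4 Comparison of two distributions

Put
$$\delta(f)=\int_{N^\flat}f(u)\psi(\lambda(u))\,du,\qquad\delta'(f')=\int_{N_m(F)\backslash GL_m(F)}A_{\mathsf W_{f'}}(h)\,dh.$$

**Lemma 4.4.1.** *We have $\delta(f)=\iint J_{\pi,\sigma}(f)\,d\pi\,d\sigma$ and $\delta'(f')=\iint I_{\Pi,\Sigma}(f')\,d\Pi\,d\Sigma$.*

*Proof:* By Plancherel inversion on $U(V)$, the integral of $J_{\pi,\sigma}(f)$ over $\pi$ is $\operatorname{tr}(\sigma\otimes\omega)(f|_H)$. Inversion on $(H,\xi)$ then gives $\delta(f)$.

For the second formula, let $K\subset GL_m(E)$ be a compact open subgroup fixing all the $A_{\mathsf W_{f',\Pi}}$. Let $\varphi\in\mathcal S(S_m)$ come from the idempotent of $K$. Then $I_{\Pi,\Sigma}(f')$ is the integral of $A_{\mathsf W_{f',\Pi}}\overline{\mathsf W_{\varphi,\Sigma}}$ over $N_m(E)\backslash GL_m(E)$. By Lemma 2.3.2, its integral over $\Pi$ and $\Sigma$ is
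$$\int_{N_m(E)\backslash GL_m(E)}A_{\mathsf W_{f'}}\overline{\mathsf W_\varphi}=\int_{N_m(F)\backslash GL_m(E)}A_{\mathsf W_{f'}}(g)\,\varphi(g^{-1}\bar g)\,dg=\delta'(f').$$
The bounds of §§3.1 and 3.2 justify all the interchanges. ∎

**Lemma 4.4.2.** *In the linear case, let $N^1$ be the stabilizer of $e_1$ in $N_n$. Then*
$$\delta'(T\Phi')=\int_{G/N^1}\mathsf W_{\Phi'_y}(1)\,\eta(y)\,dy,$$
*provided that the right side converges absolutely.*

*Proof:* For an integer $0\le w\le d-1$, give $W$ the weight $w$ instead of $0$. This defines groups $H_w$, $N_w$ and $N_w^\flat$. Define $\mathcal X_w$ as in §3.2, with the weight of $e_i$ replaced by that weight minus $w$. Put
$$\delta_w(\varphi)=\int_{N_m(F)\backslash GL_m(F)}\int_{\mathcal X_w}\mathsf W_\varphi(hx)\,\eta(h)|\det h|_F^{1-d}\,dx\,dh.$$
This converges as in §3.2, and $\delta_0=\delta'$.

The form $\delta_w$ transforms by $\xi$ under $N_w^\flat(E)$, is invariant under $N_w(F)$, and transforms by $\eta|\det|_F^w$ under $GL_m(F)$. The determinant of the adjoint action of $GL_m$ on $\mathrm{Lie}\,H_w$ is $\det^w$. So
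$$\mathcal I_w=\int_{G/H_w}\delta_w(\Phi'_y)\,\eta(y)\,dy$$
is the integral of a density. Its support is compact, by the proof of Lemma 4.1.1, which applies to any weight of $W$.

Suppose that $w$ lies between the weights $w+1$ of $e_i$ and $w-1$ of $e_{i+1}$. Then $H_w$ contains $H_{w\pm1}$. We claim that $\delta_w$ is obtained by integrating $\delta_{w\pm1}$ over $H_w/H_{w\pm1}$.

For $w+1$, the quotient is the row $x_i\in F_m$, and the claim is the definition of $\mathcal X_w$. For $w-1$, the quotient is the block $p\in\mathrm{Hom}(Fe_{i+1},F^m)$. For $x\in\mathcal X_{w-1}$ we have
$$\mathsf W(hxp)=\psi_E(x_ip)\,\mathsf W(hx).$$
So integration over $p$ restricts $x_i$ from $E_m$ to $F_m$, which proves the claim.

Hence all the $\mathcal I_w$ are equal. For $w=d-1$, the group $\mathcal X_w$ is trivial and $N^1$ is the product of $N_m$ with the unipotent radical of $H_w$. So $\mathcal I_{d-1}$ is the right side of the statement. ∎

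**Proposition 4.4.3.** *If $\Phi_V\leftrightarrow\Phi'$ for every $V$, then $\delta'(T\Phi')=\sum_W\kappa_W\,\delta(c_WT\Phi_V)$.*

*Proof:* Choose a small open and closed neighborhood of the nilpotent cone of $\tau\mathfrak a$, defined by the same condition on characteristic polynomials in all cases. Integrating over this neighborhood, put
$$\widehat\Phi(A,\mathbf v)=\int\Phi(\exp Y,\mathbf v)\,\psi(\operatorname{tr}AY)\,dY,\qquad A\in\mathfrak a.$$
On the neighborhood, $\Delta(\exp Y,\mathbf v)/\Delta(Y,\mathbf v)$ is close to $1$. Also $\Delta(\tau A,\mathbf v)=\tau^{n(n-1)/2}\Delta(A,\mathbf v)$. Theorem 2.5.1 therefore gives
$$\kappa_Wc_W\,\widehat\Phi_V\leftrightarrow\widehat{\Phi'}.\tag{1}$$
We shall integrate (1) over the variety
$$\mathcal Z=\{(A,v,v^*):\ v^*A^iv=0\ \text{ for }0\le i<d-1,\quad v^*A^{d-1}v=1\}.$$

*First parametrization.* Let $\mathsf f$ send $e_i$ to $e_{i+1}$ for $i<d$, and kill $e_d$ and $W$. Put $\mathfrak S=\mathsf f+\mathfrak g_{\ge-1}$. We claim that
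$$GL_n\times^H\mathfrak S\to\mathcal Z,\qquad(y,A)\mapsto y(A,\mathbf v_0),$$
is an isomorphism over $\mathbb Z$.

At a point of $\mathcal Z$, the matrix $(v^*A^{i+j}v)_{0\le i,j<d}$ is antitriangular with ones on the antidiagonal. So $v,\dots,A^{d-1}v$ span a complement of $W'=\bigcap_{i<d}\ker v^*A^i$. Let $y$ send $e_i$ to $A^{i-1}v$ and $W$ onto $W'$. Since $A$ maps $W'$ into the span of $W'$ and $v$, we have $y^{-1}(A,v,v^*)\in\mathfrak S\times\{\mathbf v_0\}$. If the original point lies in $\mathfrak S\times\{\mathbf v_0\}$, comparison of weights shows that $y\in H$. Thus the assignment of $yH$ to the point defines the inverse map.

This isomorphism gives $\mathcal Z$ an invariant, nowhere vanishing volume form over $\mathbb Z$.

In the unitary case, a unitriangular change of basis makes the above Gram matrix antidiagonal. So $\mathcal Z$ has $F$-points only for spaces $V$ of the shape fixed in the introduction. By Witt's theorem, $y$ can then be taken in $U(V)$. On $\mathfrak g_{\ge2}$ we have $\lambda(\exp Y)=\operatorname{tr}(\mathsf fY)$, and the orthogonal of $\mathfrak g_{\ge2}$ is $\mathfrak g_{\ge-1}$. Fourier inversion gives
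$$\delta(T\Phi_V)=\int_{G/H}\int_{\mathfrak S\cap\mathfrak a}\widehat\Phi_V(y(A,\mathbf v_0))\,dA\,dy=\int_{\mathcal Z}\widehat\Phi_V.\tag{2}$$

*Second parametrization.* Let $\mathsf f_n$ be the matrix with ones on the whole subdiagonal, and let $\mathfrak b$ be the space of upper triangular matrices. The pairs $(A,v^*)$ with $\Delta\ne0$ form the space $GL_n\times^{N_n}((\mathsf f_n+\mathfrak b)\times\{e_d^*\})$. On this slice $\Delta=1$, and the equations of $\mathcal Z$ say that $v\in e_1+W=N_ne_1$. Thus, over $\mathbb Z$,
$$\mathcal Z\cap\{\Delta\ne0\}=GL_n\times^{N^1}\big((\mathsf f_n+\mathfrak b)\times\{\mathbf v_0\}\big).$$
This gives a second invariant volume form. Its ratio to the first is an invariant unit, hence a unit in the polynomial ring $\mathbb Z[\mathsf f_n+\mathfrak b]$. So the ratio is $\pm1$.

In the linear case, Fourier inversion and Lemma 4.4.2 now give
$$\int_{\mathcal Z}\widehat{\Phi'}\,\eta(\Delta)=\int_{G/N^1}\mathsf W_{\Phi'_y}(1)\,\eta(y)\,dy=\delta'(T\Phi').\tag{3}$$
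The middle integral converges absolutely because $\widehat{\Phi'}$ has compact support on $\mathcal Z$.

*Comparison.* The regular locus of $\mathcal Z$ has full measure. Indeed, $\mathcal Z$ is irreducible, and any two coprime monic polynomials of degrees $m$ and $n$ occur as numerator and denominator of $v^*(x-A)^{-1}v$ at a regular point of $\mathcal Z$.

This locus is a $GL_n$-torsor over a base, which is the same $F$-variety with the same quotient volume form in every case. So the two integrals over $\mathcal Z$ are integrals of orbital integrals against one measure on the base. Each $F$-point of the base comes from one linear orbit and from one unitary orbit, for exactly one $W$. By (1),
$$\int_{\mathcal Z}\widehat{\Phi'}\,\eta(\Delta)=\sum_W\kappa_Wc_W\int_{\mathcal Z}\widehat\Phi_V.$$
Together with (2) and (3), this is the proposition. ∎

### 4.5 Proof of Theorem 3.4.1

Let $f'$ and $(f_W)$ be as in the theorem. By Lemma 4.1.2, choose $\Phi'$ with $T\Phi'=[f']$. By Theorem 2.5.1, choose $\Phi_V\leftrightarrow\Phi'$ for each $V$. By Proposition 4.1.3, the functions $f_W$ and $c_WT\Phi_V$ have the same regular orbital integrals. By Proposition 4.2.1 they have the same spherical characters. So Proposition 4.4.3 and Lemma 4.4.1 give
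$$\iint\mathcal D(\Pi,\Sigma)\,d\Pi\,d\Sigma=0,\qquad\mathcal D(\Pi,\Sigma):=I_{\Pi,\Sigma}(f')-\sum_W\kappa_W\sum_{(\pi,\sigma)}J_{\pi,\sigma}(f_W).\tag{1}$$
Here we have used Theorem 2.3.1(ii) for $U(V)$ and for $U(W)$. Note that (1) holds for every matching family.

Without changing $\mathcal D$, we may assume $[f_W]=c_WT\Phi_V$. Let $z_n\in\mathfrak Z_n$ and $z_m\in\mathfrak Z_m$. Since $T$ commutes with $z_n$, Propositions 4.3.1(i) and 4.1.3 give $z_nf_W\leftrightarrow z_nf'$. Proposition 4.3.1(ii) then gives $z_mz_nf_W\leftrightarrow z_mz_nf'$. Apply (1) to this family and use §4.3(1). We obtain
$$\iint z_n(\Pi)\,z_m(\Sigma)\,\mathcal D(\Pi,\Sigma)\,d\Pi\,d\Sigma=0.$$

The function $\mathcal D$ is continuous and compactly supported. Tempered representations of general linear groups are determined by their cuspidal support, so $\mathfrak Z_n\otimes\mathfrak Z_m$ separates the points of $\mathcal T_n\times\mathcal T_m$. Its restriction to this set is stable under complex conjugation. By the Stone–Weierstrass theorem, $\mathcal D=0$ almost everywhere. The measure has full support, so $\mathcal D=0$. ∎

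### 4.6 Proof of Theorem 1.0.2

Suppose that $f$ and $f'$ satisfy the identities of Theorem 1.0.1. By §4.1, choose $f_1\leftrightarrow f'$. Theorem 1.0.1 gives $J_{\pi,\sigma}(f-f_1)=0$ whenever $\mathrm{Hom}_H(\pi,\sigma\otimes\omega)\ne0$. For the other tempered pairs we have $J_{\pi,\sigma}=0$. By Proposition 4.2.1, the functions $f$ and $f_1$ have the same regular orbital integrals. Hence $f\leftrightarrow f'$. ∎

## Appendix: proof of Lemma 3.1.1

The group $N$ is the unipotent radical of a parabolic subgroup of $U(V)$ with Levi factor $(E^\times)^r\times U(V_r)$. We choose a nondegenerate additive character $\lambda_1$ of $N$. If $N=N^\flat$, take $\lambda_1=\lambda_0$. Otherwise, an anisotropic vector of $W$ makes $N$ the unipotent group of a Bessel model of corank $d+1$. We take its character, which is the sum of $\lambda_0$ and a linear form in $b\in N/N^\flat\simeq W$.

By [Beu1, Lemma 6.5.1(iii)], or by [Beu1, Lemma B.3.1] when $m=0$, for each $\varrho>0$ there is $\theta>0$ such that
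$$\int_N\Xi(u)\,\|u\|^\theta\,(1+|\lambda_1(u)|)^{-\varrho}\,du<\infty.\tag{1}$$
We deduce that, for $g\in U(W)$,
$$\int_N\Xi(ug)\,(1+|\lambda_1(u)|)^{-\varrho}\,du\ll\Xi^{V_r}(g)\,\|g\|^\varrho.\tag{2}$$
On the region $\|u\|\le\|g\|^a$ this follows from Harish-Chandra's inequality
$$\int_N\Xi(ug)(1+\log\|ug\|)^{-D}du\ll\Xi^{V_r}(g),$$
valid for large $D$ [Wal, Proposition II.4.5]. On the complement, use $\Xi(ug)\ll\Xi(u)\|g\|^B$ and (1). The contribution is $\ll\|g\|^{B-a\theta}$, which suffices for large $a$.

If $m=0$, the lemma follows from (1). If $d$ is odd, then $\dim V_r=m+1$. Harish-Chandra's estimates on the positive chamber then give $\Xi^{V_r}(g)\ll\Xi^W(g)\|g\|^{-\theta_0}$ for some $\theta_0>0$, and the lemma follows from (2).

Let $d$ be even and $m\ge1$. Then $V_r=W$, and (2) gives
$$\int_W\Xi_c(bg)\,(1+\|b\|)^{-\varrho}\,db\ll\Xi^W(g)\,\|g\|^\varrho.\tag{3}$$
The function $\Xi$ is bi-invariant under a compact open subgroup. So $b\mapsto\Xi_c(bg)$ is invariant under translation by $\Lambda+g\Lambda$, for a fixed lattice $\Lambda$. It is also invariant under a fixed open subgroup of $\mathcal O_F^\times$. To see this, conjugate by the element that acts by $t$ on $e_1,\dots,e_r$ and by $t^{-1}$ on the other $e_i$.

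Put $\rho=\|g\|+\|b\|$. The orbit of $b$ under these transformations lies in a ball of radius $\ll\rho$. Its volume is $\gg\rho^{\theta_0}$ for a fixed $\theta_0>0$. Hence (3) implies
$$\Xi_c(bg)\ll\Xi^W(g)\,\rho^{2\varrho-\theta_0}.$$
Take $\varrho<\theta_0/4$. Using this bound for one factor and (3) for the other, we get
$$\int_W\Xi_c(bg)^2\,db\ll\Xi^W(g)^2\,\|g\|^{4\varrho-\theta_0}.\qquad∎$$
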